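\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Problem}[Thm]{Problem}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\la}{\lambda}
\newcommand{\LL}{\Lambda}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sd}{\operatorname{sd}}

\begin{document}

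\title[Groups which do not act faithfully on affine space]
{Finitely generated groups which do not act faithfully on affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a finitely generated group of automorphisms of a complex
affine variety need not be isomorphic to a group of polynomial
automorphisms in any number of variables.
One counterexample is a solvable group of automorphisms of a surface,
which can act faithfully only on varieties of Euler characteristic zero.
More generally, for each $r$ we construct a finitely generated group
for which $r$ is the least dimension of a variety $X$ such that the
group acts faithfully on some cylinder $X \times \A^N$.
We also give finitely presented examples, and examples acting on
simply connected factorial varieties.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\parskip2mm


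\section{Introduction and main results}


\subsection{Introduction}
An affine variety with an action of a linear algebraic group embeds
equivariantly into an affine space.
There is a similar statement for a single automorphism.
If $X \subset \A^N$ is a smooth closed subvariety and
$N \ge 2\dim X+2$, then each automorphism of $X$ extends to $\A^N$,
see \cite{K,Sr}.
One may therefore ask whether the groups $\Aut(\A^N)$ are universal
for finitely generated groups of automorphisms.
The weakest form of universality concerns only the abstract groups,
and leads to the following questions:
\begin{itemize}
\setlength{\itemsep}{9pt}

\item
Is every finitely generated group of automorphisms of an affine variety
isomorphic to a subgroup of $\Aut(\A^N)$ for some $N$?

\item
If not, can this be repaired by replacing $\A^N$ by $X \times \A^N$ for
one fixed variety $X$?

\item
Can it be repaired by considering only simply connected factorial
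varieties?

\end{itemize}
We answer all three questions in the negative.

\subsection{Known obstructions}
Bass and Lubotzky \cite{BL} proved that finitely generated subgroups of
$\Aut(\A^N)$ are residually finite and virtually torsion free.
Their theorem holds for all varieties, so it does not single out
affine space.
Cantat and Xie \cite{CX} and Abboud \cite{A} used $p$-adic methods to
bound from below the dimension of a variety on which a given lattice or
nilpotent group acts faithfully.
Such bounds give no information when $N$ is arbitrary.
Non-linearity is no obstruction either, since $\Aut(\A^2)$ has
finitely generated non-linear subgroups \cite{M}.

The closest earlier result we know is due to Derksen, Kutzschebauch and
Winkelmann \cite{DKW}.
They showed that the action of the full automorphism group of
$(\C^\times)^2$ does not extend to any ambient affine space.
That result concerns actions of a Lie group of positive dimension.
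We know of no earlier finitely generated group which acts faithfully
on an affine variety, but on no affine space.

\subsection{Conventions}
A \emph{variety} is an integral separated scheme of finite type over
$\C$, and $\Aut(Y)$ is the group of $\C$-automorphisms of a variety $Y$.
All homomorphisms of groups are abstract homomorphisms.
We write $\chi$ for the topological Euler characteristic,
$T^r := (\C^\times)^r$ for the torus, and $[g,h] := ghg^{-1}h^{-1}$.

The \emph{stable dimension} of a group $G$ is
$$
\sd(G) := \inf \{ \dim X \mid G \text{ embeds into }
\Aut(X \times \A^N) \text{ for some } N \ge 0 \},
$$
where $X$ runs over all varieties.
Thus $\sd(G) = 0$ if and only if $G$ is isomorphic to a group of
polynomial automorphisms.

\subsection{Definition of the groups $G_r$}\label{defG}
Fix $r \ge 1$.
Let $\pi_1,\ldots,\pi_r$ be the first $r$ prime numbers, and let
$\LL$ be the subgroup of $\Q^\times$ which they generate.
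For $\la \in \LL^r$, $n \in \Z^r$ and $\mu \in \LL$ define an
automorphism of $T^r \times \A^1$ by
$$
h(\la,n,\mu)\colon (t,x) \mapsto (\la t,\ \mu t^n x),
$$
where $\la t := (\la_1t_1,\ldots,\la_rt_r)$ and
$t^n := t_1^{n_1} \cdots t_r^{n_r}$.
We have
\begin{equation}\label{product}
h(\la,n,\mu)\,h(\la',n',\mu') = h(\la\la',\,n+n',\,\mu\mu'(\la')^n).
\end{equation}
So these automorphisms form a finitely generated group $H_r$.
The elements $c_\mu := h(1,0,\mu)$ are central in $H_r$, and
\begin{equation}\label{commutator}
[h(\la,n,\mu),h(\la',n',\mu')] = c_\nu
\text{\;\;\; with \;\;\;} \nu = (\la')^n \la^{-n'}.
\end{equation}
The group $H_1$ is the integral Heisenberg group.

The translation $u\colon (t,x) \mapsto (t,x+1)$ satisfies
\begin{equation}\label{BS}
c_{\pi_i} u c_{\pi_i}^{-1} = u^{\pi_i}
\text{\;\;\; for \;\;\;} 1 \le i \le r.
\end{equation}
Let $G_r$ be the subgroup of $\Aut(T^r \times \A^1)$ generated by
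$H_r$ and $u$.
It is finitely generated and solvable.
For example, $G_1$ is generated by
$$
a(t,x) = (2t,x), \qquad b(t,x) = (t,tx), \qquad u(t,x) = (t,x+1).
$$
Solvable groups of this kind were used by Cornulier \cite{C} as
examples of non-linear subgroups of the plane Cremona group.

\subsection{Main results}
Our first result needs only three relations among the generators of
$G_1$.
The variety $Y$ may be singular and of any dimension.

\begin{Thm}\label{Main1}
Let $Y$ be a variety, let $a,b,u \in \Aut(Y)$, and set $c := [b,a]$.
Assume that
\begin{equation}\label{relations}
[a,c] = [b,c] = 1
\text{\;\;\; and \;\;\;}
cuc^{-1} = u^2,
\end{equation}
and that $u$ has infinite order.
Then $\chi(Z) = 0$ for every closed subset $Z \subseteq Y$ which is
stable under $a$ and $b$.
In particular, $\chi(Y) = 0$.
\end{Thm}

\begin{Cor}\label{Main2}
The subgroup $G_1$ of $\Aut(\C^\times \times \A^1)$ does not embed into
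$\Aut(\A^N)$ for any $N$.
It does not act faithfully on any contractible variety.
\end{Cor}

No affine curve gives such an example.
Indeed, its automorphism group embeds into that of its normalization,
which is a linear algebraic group.

The next result determines the stable dimension of all the groups $G_r$.

\begin{Thm}\label{Main3}
For all $r \ge 1$ we have $\sd(G_r) = r$.
In particular, for each variety $X$ there is a finitely generated
solvable group of automorphisms of a smooth affine variety, which embeds
into none of the groups $\Aut(X \times \A^N)$.
\end{Thm}

The groups $G_r$ are built from the non-constant units of a Laurent
polynomial ring.
For our last main result it suffices to have eigenfunctions which
become units on the members of an open cover.

\begin{Thm}\label{Main4}
Let $B$ be an affine variety with an algebraic $\C^\times$-action
without fixed points.
Then $\Aut(B \times \A^3)$ has a finitely generated subgroup which does
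not embed into $\Aut(\A^N)$ for any $N$.
\end{Thm}

This applies to $B = \SL_2(\C)$.
In this case $B \times \A^3$ is smooth, simply connected and factorial,
and all its invertible functions are constant.

In Section~\ref{Sec7} we deduce finitely presented examples, and we
give applications to Laurent polynomial rings and free algebras.

\subsection{Groups with a fixed point}
Our proofs compare the lengths of orbits over finite fields with the
number of points of affine space.
This is a classical technique for finite groups, see \cite{Se}.
We combine it with the residually $p$ subgroups of Bass and Lubotzky.
The method gives no obstruction for a group which acts faithfully on
some variety with a fixed point.
In particular, we do not settle the following case.

\begin{Problem}
Do the automorphism groups of finitely generated free groups, and the
mapping class groups of closed surfaces, have stable dimension $0$?
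\end{Problem}


\section{Reduction modulo primes}\label{Sec2}


In this section we collect some standard facts on varieties over
finitely generated rings.

\subsection{Models}\label{models}
Let $Y$ be a variety, and let $G$ be a finitely generated subgroup of
$\Aut(Y)$.
By \cite[\S\S 8, 9]{EGA} there are a finitely generated subring
$A \subset \C$ and a separated flat $A$-scheme $\cY$ of finite type with
$$
\cY \otimes_A \C = Y
\text{\;\;\; and \;\;\;}
G \subseteq \Aut_A(\cY).
$$
The scheme $\cY$ is integral, since it is flat over a domain and has
an integral generic fibre.
We call $\cY$ a \emph{model} of $(Y,G)$.
We are free to adjoin finitely many elements of $\C$ to $A$.
In this way we can arrange the following:
\begin{itemize}
\setlength{\itemsep}{9pt}

\item[(i)]
The ring $A$ is smooth over $\Z$.

\item[(ii)]
If $Y = X \times \A^N$, then $\cY = \cX \times_A \A^N_A$, and all
fibres of $\cX$ over $A$ are geometrically integral of dimension
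$\dim X$.
If $Y = \A^N$, then $\cY = \A^N_A$.

\item[(iii)]
A given closed subset $Z \subseteq Y$, stable under a given finitely
generated subgroup of $G$, comes from a closed subscheme
$\cZ \subseteq \cY$ which is stable under the same subgroup.

\end{itemize}
The scheme $\cY$ is covered by finitely many open sets, each isomorphic
to a closed subscheme of an affine space over $\Z$.
So there is an integer $d \ge 1$ such that the maximal ideal of the
local ring of $\cY$ at any closed point has at most $d$ generators.
We fix $d$ together with the model.
It is important that $d$ does not depend on the residue characteristic.

\begin{Lem}\label{primes}
For all sufficiently large primes $p$ there is a homomorphism from $A$
to a finite field of characteristic $p$.
The primes $p$ for which there is a homomorphism $A \to \F_p$ have
positive lower natural density.
\end{Lem}

\begin{proof}
By the Nullstellensatz there is a homomorphism from $A$ to a number
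field $L$.
Its image lies in $\cO_L[1/n]$ for some $n \ge 1$.
This gives the first claim.
For the second, apply Chebotarev's theorem to the primes which split
completely in $L$.
\end{proof}

\subsection{Stabilizers}\label{stabilizers}
Fix a homomorphism $A \to \F_q$, where $q$ is a power of a prime $p$.
By $\cY(\F_q)$ we denote the finite set of $A$-morphisms
$\Spec \F_q \to \cY$.
The group $G$ acts on this set.
For $y \in \cY(\F_q)$ let $G_y$ be its stabilizer, and let $(\cO,\m)$
be the local ring of $\cY$ at the image of $y$.
Note that $\cO$ has characteristic $0$.

The group $G_y$ acts on $\cO$ by $g \cdot f := f \circ g^{-1}$.
It acts trivially on the residue field
$\kappa := \cO/\m \subseteq \F_q$.
Hence it acts linearly on the $\kappa$-vector space
$$
V_y := \m/\m^2,
$$
which has dimension at most $d$.
Let $U_y$ be the kernel of $G_y \to \GL(V_y)$.

\begin{Lem}[{{compare \cite{BL}}}]\label{residual}
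The subgroup $U_y$ has finite index in $G$.
For each $v \in U_y$ with $v \not= 1$ there is a homomorphism from
$U_y$ to a finite $p$-group which is non-trivial on $v$.
\end{Lem}

\begin{proof}
The first claim holds because $\cY(\F_q)$ and $\GL(V_y)$ are finite.
Each $g \in U_y$ acts trivially on all quotients $\m^i/\m^{i+1}$.
Thus $g-1$ is a nilpotent endomorphism of the finite abelian $p$-group
$\cO/\m^n$.
It follows that the image of $U_y$ in $\Aut(\cO/\m^n)$ is a finite
$p$-group.
Since $\cY$ is integral and separated, $G_y$ acts faithfully on $\cO$.
Finally, $\bigcap_n \m^n = 0$ by Krull's theorem.
\end{proof}

\subsection{Point counts}
Let $Z$ and $\cZ$ be as in Section~\ref{models}(iii).

\begin{Lem}\label{euler}
After inverting a non-zero element of $A$, the following holds.
For each homomorphism $A \to \F_q$ and each prime $\ell \nmid q$ there
is some $n \ge 1$ with
$$
|\cZ(\F_{q^n})| \equiv \chi(Z) \pmod \ell.
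$$
\end{Lem}

\begin{proof}
Let $f\colon \cZ \to \Spec A$ be the structure map.
We may assume that $2$ is invertible in $A$ and that all sheaves
$R^if_!\Q_2$ are lisse.
Then the compactly supported $2$-adic Euler characteristic of each
geometric fibre equals $\chi_c(Z) = \chi(Z)$.
For the fibre over $\F_q$ this number is minus the degree of the zeta
function, so it can also be computed with $\Q_\ell$-coefficients.

By Grothendieck's trace formula we have
$$
|\cZ(\F_{q^n})| = \sum_{i=1}^s \alpha_i^n - \sum_{j=1}^t \beta_j^n
\text{\;\;\; with \;\;\;} s-t = \chi(Z).
$$
Here the $\alpha_i$ and $\beta_j$ are eigenvalues of Frobenius in
continuous $\ell$-adic Galois representations.
So they are units in a finite extension of $\Z_\ell$.
Let $n$ be the order of the multiplicative group of its residue field.
\end{proof}


\section{Divisibility of orbit lengths}\label{Sec3}


This section contains the common part of the proofs of
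Theorems~\ref{Main1} and \ref{Main3}.

An \emph{$r$-system} on a variety $Y$ consists of a homomorphism
$H_r \to \Aut(Y)$ and an element $u \in \Aut(Y)$ of infinite order,
such that the relations (\ref{BS}) hold in $\Aut(Y)$.
The homomorphism need not be injective.
We use the same notation for elements of $H_r$ and for their images.

Fix an $r$-system on $Y$.
Let $G$ be the group generated by $u$ and the image of $H_r$, and fix a
model $\cY$ of $(Y,G)$ with its integer $d$.
For a prime $p > \pi_r$ let $\LL_p$ be the image of $\LL$ in
$\F_p^\times$, and define
$$
M_p := |\{ \xi^{d!} \mid \xi \in \LL_p \}|.
$$
Since $\LL_p$ is cyclic, we have
\begin{equation}\label{Mp}
M_p = \frac{|\LL_p|}{\gcd(|\LL_p|,d!)}.
\end{equation}
In the rest of this section $A \to \F_q$ is a homomorphism to a finite
field of characteristic $p > \pi_r$, and $y \in \cY(\F_q)$.

\begin{Lem}\label{scalar}
If $\mu \in \LL$ and $c_\mu \in U_y$, then $\mu \equiv 1 \pmod p$.
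\end{Lem}

\begin{proof}
Write $\mu = i/j$ with positive integers $i,j \in \LL$.
From (\ref{BS}) we get
$$
c_\mu u^j c_\mu^{-1} = c_i u c_i^{-1} = u^i.
$$
Choose $k \ge 1$ with $v := u^k \in U_y$.
Then $v \not= 1$ and $c_\mu v^j c_\mu^{-1} = v^i$.
By Lemma~\ref{residual} we can pass to a finite $p$-group in which $v$
has order $p^e > 1$.
Since $p \nmid ij$, the image of $c_\mu$ normalizes the cyclic group
generated by $v$, and acts on it by the class of $\mu$ in
$(\Z/p^e)^\times$.
So the order of this class is a power of $p$.
Its image in $\F_p^\times$ is therefore trivial.
\end{proof}

The next lemma uses the determinant argument which is familiar from
the representation theory of Heisenberg groups.

\begin{Lem}\label{det}
Assume that $h,h' \in H_r$ fix $y$, and write $[h,h'] = c_\nu$ as in
{\rm (\ref{commutator})}.
Then $\nu^{d!} \equiv 1 \pmod p$.
\end{Lem}

\begin{proof}
Let $\zeta$ be an eigenvalue of $c_\nu$ on
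$V_y \otimes_\kappa \overline{\kappa}$, with generalized eigenspace $W$.
Both $h$ and $h'$ commute with $c_\nu$, so they preserve $W$.
Thus the restriction of $c_\nu$ to $W$ is a commutator in $\GL(W)$, and
$\zeta^{\dim W} = 1$.
Since $1 \le \dim W \le d$, we get $\zeta^{d!} = 1$.

Hence $c_\nu^{d!}$ acts unipotently on $V_y$, and
$c_\nu^{d!p^e} \in U_y$ for some $e \ge 0$.
Lemma~\ref{scalar} gives $\nu^{d!p^e} \equiv 1 \pmod p$.
The claim follows from Fermat's little theorem.
\end{proof}

\begin{Thm}\label{orbits}
The length of every $H_r$-orbit in $\cY(\F_q)$ is divisible by $M_p^r$.
\end{Thm}

\begin{proof}
Set $M := M_p$.
After choosing a generator of its image, the map
$\mu \mapsto \mu^{d!} \bmod p$ becomes a surjective homomorphism
$\theta\colon \LL \to \Z/M$.
By (\ref{product}) the map
$$
H_r \to (\Z/M)^r \oplus (\Z/M)^r, \qquad
h(\la,n,\mu) \mapsto
\big( (\theta(\la_1),\ldots,\theta(\la_r)),\ n \big)
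$$
is a surjective homomorphism.
Its target carries the perfect alternating pairing
$$
\omega\big((s,n),(s',n')\big) := \sum_{i=1}^r (n_is_i' - n_i's_i).
$$
Let $I$ be the image of the stabilizer of $y$ in $H_r$.
By (\ref{commutator}) and Lemma~\ref{det} we have
$I \subseteq I^\perp$.
Since $|I| \cdot |I^\perp| = M^{2r}$, the number $|I|^2$ divides
$M^{2r}$.
So $|I|$ divides $M^r$, and the index of $I$ is divisible by $M^r$.
This index divides the length of the $H_r$-orbit of $y$.
\end{proof}


\section{Vanishing of the Euler characteristic}\label{Sec4}


In this section we prove Theorem~\ref{Main1}.
Corollary~\ref{Main2} is then immediate, because contractible varieties
have Euler characteristic $1$.

\begin{proof}[Proof of Theorem~\ref{Main1}]
The Heisenberg group $H_1$ is generated by $h(2,0,1)$ and $h(1,1,1)$.
Its defining relations say that these two elements commute with
$[h(1,1,1),h(2,0,1)] = c_2$.
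Sending them to $a$ and $b$, respectively, we obtain from
(\ref{relations}) a $1$-system on $Y$.

Choose a model such that $\cZ$ is stable under $a$ and $b$, and such
that Lemma~\ref{euler} holds.
Let $\ell > d$ be a prime, and let $p$ be a prime divisor of
$2^\ell-1$.
Then $2$ has order $\ell$ in $\F_p^\times$.
Thus $p > \ell$, and $M_p = \ell$ by (\ref{Mp}).

If $\ell$ is large, then Lemma~\ref{primes} gives a homomorphism
$A \to \F_q$ with $q$ a power of $p$.
For each $n \ge 1$ the set $\cZ(\F_{q^n})$ is a union of $H_1$-orbits.
By Theorem~\ref{orbits} its cardinality is divisible by $\ell$.
Now Lemma~\ref{euler} shows that $\ell$ divides $\chi(Z)$.
This holds for all large primes $\ell$, so $\chi(Z) = 0$.
\end{proof}

\begin{Cor}
In the situation of Theorem~\ref{Main1} the group generated by $a$ and
$b$ has no finite orbit on $Y(\C)$.
\end{Cor}


\section{The stable dimension of $G_r$}\label{Sec5}


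In this section we prove Theorem~\ref{Main3}.
We need to know that $\LL_p$ is large for most primes $p$.
The following counting argument is well known, see \cite{Ma}.

\begin{Lem}\label{large}
Let $S$ be a set of primes of positive lower natural density, and let
$0 < \beta < 1/(r+1)$.
Then $|\LL_p| \ge p^{r\beta}$ for infinitely many $p \in S$.
\end{Lem}

\begin{proof}
Let $x$ be a large real number, and set $K := \lceil x^\beta \rceil$.
Suppose that $p > \pi_r$ and $|\LL_p| < K^r$.
Then two of the integers $\pi_1^{e_1} \cdots \pi_r^{e_r}$ with
$0 \le e_i < K$ are congruent modulo $p$.
So $p$ divides
$$
\prod_{e_i > 0} \pi_i^{e_i} - \prod_{e_i < 0} \pi_i^{-e_i}
$$
for some non-zero $e \in \Z^r$ with $|e_i| < K$ for all $i$.
There are at most $(2K)^r$ such integers.
Each of them is non-zero and has absolute value at most
$(\pi_1 \cdots \pi_r)^K$, so it has $O(K)$ prime divisors.
Thus the number of primes $p$ with $|\LL_p| < K^r$ is
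$$
O(K^{r+1}) = o(x/\log x).
$$
It follows that the number of primes $p \in S$ with $p \le x$ and
$|\LL_p| \ge K^r \ge p^{r\beta}$ tends to infinity with $x$.
\end{proof}

\begin{Thm}\label{cylinder}
If $X \times \A^N$ carries an $r$-system, then $\dim X \ge r$.
\end{Thm}

\begin{proof}
Set $n := \dim X$, and choose a model $\cY = \cX \times_A \A^N_A$ as in
Section~\ref{models}(ii).
By the Lang--Weil estimate for families \cite[Theorem~7.7.1]{P} there
is a constant $C$ such that
$$
\big|\, |\cX(\F_q)| - q^n \big| \le C q^{n-1/2}
$$
for all homomorphisms $A \to \F_q$.
In particular, $0 < |\cX(\F_q)| \le 2q^n$ if $q$ is large.

Let $0 < \beta < 1/(r+1)$.
By Lemmas~\ref{primes} and \ref{large} there are infinitely many primes
$p$ which admit a homomorphism $A \to \F_p$ and satisfy
$|\LL_p| \ge p^{r\beta}$.
Theorem~\ref{orbits} shows that $M_p^r$ divides
$$
|\cY(\F_p)| = p^N |\cX(\F_p)|.
$$
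Since $M_p$ divides $p-1$, the number $M_p^r$ divides $|\cX(\F_p)|$.
Together with (\ref{Mp}) this yields
$$
\frac{p^{r^2\beta}}{(d!)^r} \le M_p^r \le 2p^n
$$
for infinitely many $p$.
Hence $n \ge r^2\beta$.
Letting $\beta$ tend to $1/(r+1)$ we obtain
$$
n \ge \frac{r^2}{r+1} > r-1.
$$
Since $n$ is an integer, we get $n \ge r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main3}]
The defining action on $T^r \times \A^1$ shows that $\sd(G_r) \le r$.
Every faithful action of $G_r$ gives an $r$-system.
So $\sd(G_r) \ge r$ by Theorem~\ref{cylinder}.
For the last statement take $r := \dim X+1$.
\end{proof}


\section{Examples without non-constant units}\label{Sec6}


In this section we prove Theorem~\ref{Main4}.
The determinant argument of Lemma~\ref{det} is replaced by a count of
eigenvalues on spaces of jets of bounded order.

\subsection{Definition of the group}\label{defE}
Let $B$ be an affine variety with a $\C^\times$-action without fixed
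points.
The action defines a $\Z$-grading on $\C[B]$, and the homogeneous
elements of non-zero degree generate the unit ideal.
Taking components of degree $0$, we can write $1$ as a sum of products
of two homogeneous elements of opposite non-zero degrees.
So finitely many homogeneous elements of positive degree generate the
unit ideal.
After passing to powers we may assume that they all have the same
degree.

Thus there are $f_1,\ldots,f_s,g_1,\ldots,g_s \in \C[B]$ and an
automorphism $\tau$ of $B$, given by a suitable element of $\C^\times$,
such that
$$
f_1g_1 + \cdots + f_sg_s = 1
\text{\;\;\; and \;\;\;}
f_i \circ \tau^{-1} = 2f_i \text{\; for all } i.
$$
Set $R := \Z[f_1,\ldots,f_s,g_1,\ldots,g_s]$.
We let $\tau$ act on $B \times \A^3$ through the first factor.
For $f \in R$ and $1 \le j,k \le 3$ with $j \not= k$ define
$$
e_{jk}(f)\colon (z,v) \mapsto (z,\ v + f(z)E_{jk}v),
$$
where $E_{jk}$ is a matrix unit.
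For pairwise different $j,k,l$ we have
\begin{equation}\label{steinberg}
e_{jk}(f)e_{jk}(g) = e_{jk}(f+g)
\text{\;\;\; and \;\;\;}
[e_{jl}(f),e_{lk}(g)] = e_{jk}(fg).
\end{equation}
Furthermore, for $n \ge 1$ we have
\begin{equation}\label{weight}
\tau\, e_{jk}(f_i^n)\, \tau^{-1} = e_{jk}(f_i^n)^{2^n}.
\end{equation}
Let $E$ be the group generated by $\tau$ and all $e_{jk}(f)$ with
$f \in R$.
By (\ref{steinberg}) it suffices to use
$f \in \{1,f_1,\ldots,f_s,g_1,\ldots,g_s\}$.
So $E$ is finitely generated.

\subsection{The depth of an automorphism}
Let $G$ be a finitely generated subgroup of $\Aut(\A^N)$, with a model
$\cY = \A^N_A$ such that $A$ is smooth over $\Z$.
Fix a homomorphism $A \to \F_p$ with $p \ge 3$, and a point
$y \in \cY(\F_p)$.
We use the notation of Section~\ref{stabilizers}.
The local ring $\cO$ is regular, and $p \in \m \setminus \m^2$.
In particular,
$$
\bigoplus_{i \ge 0} \m^i/\m^{i+1} = \Sym(V_y)
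$$
is an integral domain.

For an additive endomorphism $\Delta$ of $\cO$ which preserves all
ideals $\m^i$, set
$$
\ord(\Delta) := \sup \{ k \ge 0 \mid \Delta(\m^i) \subseteq \m^{i+k}
\text{ for all } i \ge 0 \}.
$$
The \emph{depth} of $g \in U_y$ is $\delta(g) := \ord(g-1)$.
We have $\delta(g) \ge 1$, and $\delta(g) = \infty$ only for $g = 1$.
Let $v_p$ be the $p$-adic valuation.
The next lemma says that $\delta$ is a $p$-valuation in the sense of
Lazard \cite{L}.

\begin{Lem}\label{depth}
For $g,h \in U_y$ and $m \ge 1$ the following hold:
\begin{itemize}
\item[(i)]
$\delta(gh) \ge \min\{\delta(g),\delta(h)\}$.
\item[(ii)]
$\delta([g,h]) \ge \delta(g) + \delta(h)$.
\item[(iii)]
$\delta(g^m) = \delta(g) + v_p(m)$.
\end{itemize}
\end{Lem}

\begin{proof}
Parts (i) and (ii) follow from the identities
$gh-1 = (g-1)h + (h-1)$ and
$$
[g,h]-1 = \big( (g-1)(h-1) - (h-1)(g-1) \big) g^{-1}h^{-1}.
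$$
For (iii) assume $g \not= 1$, and set $\Delta := g-1$ and
$k := \delta(g)$.
We have
$$
g^m-1 = m\Delta + \sum_{i=2}^m \binom{m}{i} \Delta^i.
$$
If $p \nmid m$, then the first term has order $k$, and the other terms
have order at least $2k > k$.
Now let $m = p$.
The first term has order exactly $k+1$, because the class of $p$ is a
non-zero element of degree $1$ in the domain $\Sym(V_y)$.
The terms with $2 \le i < p$ have order at least $2k+1$, and the last
term has order at least $3k$.
Both numbers exceed $k+1$.
The general case is a combination of these two cases.
\end{proof}

\begin{Lem}\label{eigen}
Let $\sigma \in G_y$ and $K \ge 1$.
There is a subset $\Omega \subseteq \F_p$ with
$|\Omega| \le Kd^{K+2}$ which has the following property.
If $g \in U_y$ satisfies $\delta(g) \le K$ and
$\sigma g \sigma^{-1} = g^w$ for some $w \ge 1$, then the class of $w$
belongs to $\Omega$.
\end{Lem}

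\begin{proof}
Let $\Omega$ be the set of eigenvalues in $\F_p$ of the operator
induced by $\sigma$ on
$$
\bigoplus_{k=1}^K \Hom(V_y,\Sym^{k+1}(V_y)).
$$
This space has dimension at most $Kd^{K+2}$.

Let $g$ be as in the statement, and set $k := \delta(g)$.
The map $\Delta := g-1$ induces a non-zero endomorphism $D$ of degree
$k$ of $\Sym(V_y)$.
We have
$$
\Delta(ff') = \Delta(f)f' + f\Delta(f') + \Delta(f)\Delta(f')
$$
and $k \ge 1$, so $D$ is a derivation.
Therefore its restriction to $V_y$ is non-zero.
The endomorphisms of degree $k$ induced by $\sigma g\sigma^{-1}-1$ and
by $g^w-1$ are $\sigma D \sigma^{-1}$ and $wD$, respectively.
Thus $D|_{V_y}$ is an eigenvector with eigenvalue $w$.
\end{proof}

\subsection{Proof of Theorem~\ref{Main4}}
We prove the following more precise statement.

\begin{Thm}
The group $E$ of Section~\ref{defE} does not embed into $\Aut(\A^N)$
for any $N$.
\end{Thm}

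\begin{proof}
Suppose that $E$ is a subgroup of $\Aut(\A^N)$.
Choose a model $\cY = \A^N_A$ with $A$ smooth over $\Z$, and set
$\nu := N+d$.
The integers $d$ and $\nu$ are fixed from now on.

The order of $2$ in $\F_p^\times$ tends to infinity with $p$.
Hence so does the largest prime power dividing this order.
By Lemma~\ref{primes} we can choose an odd prime $p$, a homomorphism
$A \to \F_p$, and a power $\ell^e$ of a prime $\ell$, such that $\ell^e$
divides the order of $2$ in $\F_p^\times$ and
\begin{equation}\label{choice}
\ell^e > 2\nu\, d^{2\nu+2}.
\end{equation}
The set $\cY(\F_p)$ has $p^N$ elements, and $\ell \not= p$.
So $\tau$ has a cycle on this set whose length $t$ is prime to $\ell$.
Let $y$ be a point of this cycle, and set $\sigma := \tau^t$.
Then $\sigma$ fixes $y$, and the order of $2^t$ in $\F_p^\times$ is at
least $\ell^e$.

An element of $\GL(V_y)$ generates an $\F_p$-algebra of dimension at
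most $d$, so its order is less than $p^d$.
Thus for each $g \in E$ there is some $1 \le i \le p^\nu$ with
$g^i \in U_y$.
Set $m := \operatorname{lcm}(1,2,\ldots,p^\nu)$.
Then $v_p(m) = \nu$, and
$$
e_{jk}(mf) = e_{jk}(f)^m \in U_y
$$
for all $f \in R$ and all $j \not= k$.

We first bound a depth independently of $p$.
Choose $j \not= k$ such that $\delta_0 := \delta(e_{jk}(m))$ is minimal,
and let $l$ be the third index.
Since the action is faithful, $\delta_0$ is finite.
By (\ref{steinberg}) we have
$$
e_{jk}(m)^m = e_{jk}(m^2) = [e_{jl}(m),e_{lk}(m)].
$$
Lemma~\ref{depth} gives $\delta_0 + \nu \ge 2\delta_0$.
Therefore
\begin{equation}\label{bound}
\delta(e_{jk}(m^2)) = \delta_0 + \nu \le 2\nu.
\end{equation}

Now let $n \ge 1$.
The elements $f_1^n,\ldots,f_s^n$ generate the unit ideal of $R$, say
$\sum_i f_i^nh_i = 1$ with $h_i \in R$.
Then
$$
e_{jk}(m^2) = \prod_{i=1}^s [e_{jl}(mf_i^n),e_{lk}(mh_i)].
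$$
By (\ref{bound}) and Lemma~\ref{depth} there is some $i$ such that
$g := e_{jl}(mf_i^n)$ has depth at most $2\nu$.
By (\ref{weight}) we have
$$
\sigma g \sigma^{-1} = g^{2^{tn}}.
$$
So the set $\Omega$ of Lemma~\ref{eigen}, for $K = 2\nu$, contains the
class of $2^{tn}$.
This holds for all $n \ge 1$, and hence $|\Omega| \ge \ell^e$.
This contradicts (\ref{choice}).
\end{proof}


\section{Applications}\label{Sec7}


\subsection{Finitely presented examples}
For a commutative ring $R$ let $E_n(R)$ be the subgroup of $\SL_n(R)$
generated by the elementary matrices, and let $\St_n(R)$ be the
Steinberg group.
We use the following three results.
\begin{itemize}
\setlength{\itemsep}{9pt}

\item[(i)]
If $R$ is a finitely presented ring and $n \ge 4$, then $\St_n(R)$ is
finitely presented \cite{KM}.

\item[(ii)]
If $R$ is noetherian and $n \ge \dim R+3$, then the kernel of
$\St_n(R) \to E_n(R)$ is isomorphic to $K_2(R)$ \cite{vdK}.

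\item[(iii)]
If $R$ is regular and noetherian, then
$K_i(R[t^{\pm 1}]) \cong K_i(R) \oplus K_{i-1}(R)$ for $i \ge 0$, where
$K_{-1}(R) = 0$ \cite{Q}.

\end{itemize}

\begin{Prop}
For each $r \ge 1$ the group $\Aut(T^r \times \A^{r+4})$ has a finitely
presented subgroup of stable dimension $r$.
\end{Prop}

\begin{proof}
Set $n := r+4$, $R_0 := \Z[1/(\pi_1 \cdots \pi_r)]$ and
$R := R_0[t_1^{\pm 1},\ldots,t_r^{\pm 1}]$.
The groups $K_i(R_0)$ are finitely generated for $i \le 2$, so $K_2(R)$
is finitely generated by (iii).
Since $\dim R = r+1$, the group $E_n(R)$ is finitely presented by (i)
and (ii).

Let $\LL^r$ act on $T^r$ by translations, and let $E_n(R)$ act on the
fibres of $T^r \times \A^n \to T^r$.
This gives a faithful action of the finitely presented group
$\Gamma := E_n(R) \rtimes \LL^r$.
In particular, $\sd(\Gamma) \le r$.

Each element of $G_r$ has the form
$(t,x) \mapsto (\la t,\ \varepsilon(t)x + f(t))$ with $\la \in \LL^r$,
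$\varepsilon \in R^\times$ and $f \in R$.
We send it to
$$
(t,x_1,\ldots,x_n) \mapsto
\big(\la t,\ \varepsilon(t)x_1 + f(t)x_2,\ x_2,\
\varepsilon(t)^{-1}x_3,\ x_4,\ldots,x_n\big).
$$
Diagonal matrices of determinant $1$ belong to $E_n(R)$, so this
defines an injective homomorphism $G_r \to \Gamma$.
Theorem~\ref{Main3} gives $\sd(\Gamma) \ge r$.
\end{proof}

\subsection{Laurent polynomial rings}
Set
$$
L_{r,n} := \C[t_1^{\pm 1},\ldots,t_r^{\pm 1},x_1,\ldots,x_n].
$$
At the level of finitely generated groups of automorphisms, no number
of ordinary variables can replace one invertible variable.

\begin{Cor}
For $r,s \ge 0$ and $n \ge 1$ the following are equivalent:
\begin{itemize}
\item[(i)]
Each finitely generated subgroup of $\Aut_\C(L_{r,n})$ embeds into
$\Aut_\C(L_{s,N})$ for some $N$.
\item[(ii)]
We have $r \le s$.
\end{itemize}
\end{Cor}

\begin{proof}
If $r \le s$, then automorphisms of $L_{r,n}$ extend to $L_{s,n}$ by
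fixing the new variables.
If $r > s$, then $\Aut_\C(L_{r,n})$ contains a copy of $G_r$, and we
apply Theorem~\ref{Main3} with $X = T^s$.
\end{proof}

\subsection{Free algebras}
Let $F := \C\langle x_1,\ldots,x_N \rangle$ be the free associative
algebra.

\begin{Cor}
If $a,b,u \in \Aut_\C(F)$ and $c := [b,a]$ satisfy the relations
{\rm (\ref{relations})}, then $u$ has finite order.
In particular, $G_1$ does not embed into $\Aut_\C(F)$.
\end{Cor}

\begin{proof}
For $k \ge 1$ the group $\Aut_\C(F)$ acts on the affine space
$Y_k := M_k(\C)^N$ of algebra homomorphisms $F \to M_k(\C)$.
By Theorem~\ref{Main1} the element $u$ acts with finite order on each
$Y_k$.
Choose $m \ge 1$ such that $u^m$ acts trivially on $Y_1$.
Then each $u^m(x_i)-x_i$ lies in the commutator ideal of $F$.
So $u^m$ fixes the origin of each $Y_k$, and its differential there is
the identity.
In characteristic $0$ an automorphism of finite order with this
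property is trivial.
Thus $u^m(x_i)-x_i$ vanishes on matrices of every size, and therefore
$u^m = 1$.
\end{proof}


\end{document}
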